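\documentclass[english,smallextended]{svjour3}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{babel}
\newcommand{\bz}{\boldsymbol{\zeta}}
\newcommand{\bO}{\boldsymbol{\Omega}}
\newcommand{\bv}[1]{\mathbf{#1}}

\begin{document}

\title{Testing non-dynamical Chern-Simons gravity with moving bodies\\
--- Exact gravity gradients and an electronvolt bound on the mass scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Testing CS gravity with moving bodies}
\institute{}
\maketitle

\begin{abstract}
Existing bounds on non-dynamical Chern-Simons (CS) gravity neglect the motion of the source relative to the rest frame of the CS scalar. We include this motion and solve the first post-Newtonian field equations for any source and any CS mass scale $M_{CS}$. The trace signal proposed by Qiang and Xu for orbiting gradiometers is found to vanish to all orders in $1/M_{CS}$. The actual trace oscillates in space, with an amplitude that does not fall as $M_{CS}$ grows, and we bound its mean square from below for every boundary condition. The same motion makes the spin of an isolated star precess. We derive the rate and bound it from below for relativistic stars, independently of the equation of state. We use the approximations behind the double pulsar test and take the scalar to be homogeneous in the cosmic rest frame. Published profiles of two solitary pulsars then give $M_{CS}\gtrsim7\,$eV. This is ten orders of magnitude above the double pulsar bound and more than five above the most optimistic gradiometer forecast.
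\end{abstract}

\section{Introduction\label{sec:intro}}

Chern-Simons (CS) modified gravity couples a scalar $\theta$ to the Pontryagin density $R\,{}^{\star}R$, and is the standard model of a parity-violating extension of General Relativity (GR) \cite{JP,AYreview}. In its non-dynamical formulation with the canonical coupling, $\theta$ grows linearly with time. The theory then has one parameter, the mass scale $M_{CS}$. Alexander and Yunes found its Post-Newtonian (PN) metric to first order in $1/M_{CS}$ \cite{AY}. Smith et al.\ found an additional oscillating field around a rotating sphere at rest, and obtained $M_{CS}\gtrsim2\times10^{-13}\,$eV from LAGEOS \cite{Smith}. The strongest bound known to us is $M_{CS}\gtrsim4.7\times10^{-10}\,$eV, or $M_{CS}^{-1}\lesssim0.4\,$km. It comes from the double pulsar test of \cite{YS}, as corrected by Ali-Ha\"{\i}moud \cite{AH}. Amplitude birefringence of gravitational waves reaches scales of about $10^{-11}\,$eV \cite{Ng}.

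Building on the mission concept of \cite{MPW}, Qiang and Xu proposed a test with an orbiting Superconducting Gravity Gradiometer (SGG) \cite{QX}. Their observable is the trace of the tidal matrix, which does not depend on the pointing of the instrument. They predicted a CS signal at the orbital frequency and a reach of $1.1\times10^{-11}\,$eV. A later proposal, based on secular gradients, forecast $10^{-7}\,$eV for SGGs and $10^{-6}$ to $10^{-5}\,$eV for future optical gradiometers \cite{Qsec}.

These satellite and pulsar tests treat the system as being at rest in the frame where $\theta$ is homogeneous. The canonical coupling, however, is motivated by a scalar that follows cosmic time, and the Solar System moves through the cosmic frame at $w=369\,$km/s. Smith et al.\ set this motion aside explicitly. It is known that a moving mass acquires an apparent spin in the exterior metric \cite{AY}, and related velocity-dependent forces between separate bodies have been studied in the Standard-Model Extension \cite{BH,SB}.

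In this work we show that the motion dominates the observable effects. We first obtain the exact trace signal, which corrects the result of \cite{QX}. We then show that the same metric exerts a torque on its own source. The idea of testing a preferred frame by such a self-torque is Nordtvedt's \cite{Nordtvedt}. Shao et al.\ applied it to solitary pulsars to bound the parameter $\alpha_{2}$ \cite{Shao}, and we use their data and their geometric method. It is also known, from the dynamical theory, that a rotating body carries a scalar dipole \cite{AHC} and precesses in a scalar gradient \cite{Yagi,Loutrel,Lestingi}. To our knowledge, the trace signal of a moving source, the precession rate in the non-dynamical theory, the lower bounds on both, and the resulting limit on $M_{CS}$ are new.

\section{Signatures of a moving body in non-dynamical Chern-Simons gravity\label{sec:signatures}}

\subsection{The non-dynamical theory\label{sub:theory}}

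We set $G=c=1$ and follow the sign conventions of \cite{AH,AHC}, with $\epsilon^{0123}=+1$. Adding $\frac{\alpha}{4}\int\sqrt{-g}\,\theta R\,{}^{\star}R\,d^{4}x$ to the action of GR gives
\begin{gather}
R_{ab}+16\pi\alpha C_{ab}=8\pi\left(T_{ab}-\tfrac{1}{2}g_{ab}T\right),\label{eq:field}\\
C^{ab}=\nabla_{c}\theta\,\epsilon^{cde(a}\nabla_{d}R^{b)}{}_{e}+\tfrac{1}{2}\nabla_{c}\nabla_{d}\theta\,\epsilon^{efd(a}R^{b)c}{}_{fe},\label{eq:cotton}
\end{gather}
where we have used that $C^{ab}$ is traceless. We call the frame in which $\theta=\dot{\theta}t$ the CS frame, and write
\begin{equation}
m\equiv M_{CS}=\frac{1}{8\pi\alpha\dot{\theta}}.
\end{equation}
This is the parameter used in \cite{Smith,AH,QX}. A reflection reverses its sign, so we take $m>0$. An inverse metre corresponds to $1.97\times10^{-7}\,$eV.

A strictly prescribed scalar would also require $R\,{}^{\star}R=0$. Around a rotating body this density does not vanish, although it lies beyond the first PN (1PN) order. The tests in \cite{Smith,YS,AH,QX} all allow this small violation. As explained in \cite{AH}, one regards $\theta$ as a solution of $\Box\theta=0$ whose response to the body and whose own weight are negligible, while matter obeys $\nabla_{a}T^{ab}=0$. We work under the same assumptions, and return to their meaning at the end of Section~\ref{sec:measure}.

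\subsection{The basic settings and the metric\label{sub:metric}}

Consider a bounded fluid source in the CS frame, with density $\rho$, velocity $\bv{v}$ and current $\bv{j}=\rho\bv{v}$. We use the usual orders $v\sim\epsilon$, $U\sim\epsilon^{2}$ and $\partial_{t}\sim\epsilon\nabla$, but we do not expand in $1/m$. Define
\begin{equation}
U_{m}=\int\rho'\,\frac{\cos m|\bv{x}-\bv{x}'|}{|\bv{x}-\bv{x}'|}\,d^{3}x',\qquad\bv{V}_{m}=\int\bv{j}'\,\frac{\cos m|\bv{x}-\bv{x}'|}{|\bv{x}-\bv{x}'|}\,d^{3}x'.\label{eq:pot}
\end{equation}
The standard potentials $U$ and $\bv{V}$ are the case $m=0$. We have
\begin{equation}
(\nabla^{2}+m^{2})\bv{V}_{m}=-4\pi\bv{j},\qquad\nabla^{2}(\bv{V}-\bv{V}_{m})=m^{2}\bv{V}_{m}.\label{eq:helm}
\end{equation}

The 1PN metric requires the $00$, $0i$ and $ij$ components of Eq.~(\ref{eq:field}) to orders $\epsilon^{4}$, $\epsilon^{3}$ and $\epsilon^{2}$. The second term of Eq.~(\ref{eq:cotton}) enters them only at orders $\epsilon^{6}$, $\epsilon^{5}$ and $\epsilon^{4}$. The first term has no $00$ component. Its $ij$ component is the symmetrized curl of $R_{ij}$, which vanishes for $R_{ij}=4\pi\rho\delta_{ij}$. Hence only the equation for $\mathcal{R}_{i}\equiv R_{0i}$ changes, and it becomes
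\begin{equation}
\boldsymbol{\mathcal{R}}+m^{-1}\nabla\times\boldsymbol{\mathcal{R}}=-8\pi\bv{j}.\label{eq:ampere}
\end{equation}
This is the modified Amp\`{e}re law of \cite{JP,Smith,AH}. It holds for time-dependent sources.

Put $g_{0i}=g_{0i}^{GR}+\zeta_{i}$ with $\nabla\cdot\bz=0$, and keep the other components as in GR. To the orders above, this leaves $R_{00}$ and $R_{ij}$ unchanged and gives $\boldsymbol{\mathcal{R}}=-8\pi\bv{j}+\frac{1}{2}\bv{Z}$, where $\bv{Z}\equiv-\nabla^{2}\bz$. Eq.~(\ref{eq:ampere}) now reads
\begin{equation}
\nabla\times\bv{Z}+m\bv{Z}=16\pi\nabla\times\bv{j}.\label{eq:Zeq}
\end{equation}
It is solved by
\begin{align}
\bz & =\frac{4}{m}\nabla\times(\bv{V}-\bv{V}_{m})-\frac{4}{m^{2}}\nabla\times\nabla\times(\bv{V}-\bv{V}_{m}),\label{eq:zeta}\\
\bv{Z} & =4\nabla\times\nabla\times\bv{V}_{m}-4m\nabla\times\bv{V}_{m}.\label{eq:Z}
\end{align}
Indeed, the second identity in Eq.~(\ref{eq:helm}) leads from Eq.~(\ref{eq:zeta}) to Eq.~(\ref{eq:Z}). The left side of Eq.~(\ref{eq:Zeq}) is then $-4(\nabla^{2}+m^{2})\nabla\times\bv{V}_{m}=16\pi\nabla\times\bv{j}$.

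The term $(4/m)\nabla\times\bv{V}$ is the correction found in \cite{AY}. One may add to $\bz$ any regular source-free field with $\nabla\times\bz_{0}=-m\bz_{0}$. Unless stated otherwise we set $\bz_{0}=0$, which is the boundary condition of \cite{Smith}.

\subsection{Gravity gradient signals\label{sub:gradient}}

The three diagonal outputs of an SGG add up to $K-2\omega_{0}^{2}$, where $\omega_{0}$ is the rotation rate of the instrument and $K=R_{ab}u^{a}u^{b}$ is the trace of the tidal matrix. Let $\bv{u}$ be the velocity of the instrument in the CS frame. Outside matter, to 1PN order,
\begin{equation}
K=\bv{u}\cdot\bv{Z}=4\,\bv{u}\cdot\left(\nabla\times\nabla\times\bv{V}_{m}-m\nabla\times\bv{V}_{m}\right).\label{eq:K}
\end{equation}
This holds for any source, any orbit and any $m$. In GR the trace is zero, whatever the multipoles of the source.

The signal cannot be found by expanding in $1/m$. Inserting $\bv{Z}=\sum_{n\geq1}m^{-n}\bv{Z}_{n}$ in Eq.~(\ref{eq:Zeq}) gives $\bv{Z}_{1}=16\pi\nabla\times\bv{j}$ and $\bv{Z}_{n+1}=-\nabla\times\bv{Z}_{n}$. Therefore \emph{the trace vanishes outside matter to every order in $1/m$}. In particular, the first-order signal of \cite{QX} is absent. In Appendix~\ref{app:readout} we reproduce that signal exactly by holding the quantity $\chi=4/(mr)$ constant while differentiating the metric.

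Now model Earth as a uniform sphere with mass $M$, radius $R$, angular velocity $\bO$ and velocity $\bv{w}$. Let $r\bv{n}$ be the position relative to its centre, and let $\perp$ denote the part of a vector orthogonal to $\bv{n}$. Appendix~\ref{app:readout} gives
\begin{align}
K & =4m^{3}\,\bv{u}\cdot\left[\left(\frac{y_{1}}{mr}-y_{0}\right)\bv{p}_{\perp}-\frac{2y_{1}}{mr}(\bv{p}\cdot\bv{n})\bv{n}-y_{1}\,\bv{n}\times\bv{p}\right],\label{eq:Ksphere}\\
\bv{p} & =\frac{3M}{mR}\left[j_{1}(mR)\,\bv{w}-j_{2}(mR)\,R\bO\right].\label{eq:p}
\end{align}
Here $j_{l}$ and $y_{l}$ are spherical Bessel functions, and $y_{l}$ has argument $mr$. For $\bv{w}=0$ this equals $4m\,\bv{u}\cdot\bv{B}_{CS}$, where $\bv{B}_{CS}$ is the field in Eqs.~(28) and (30) of \cite{Smith}. For $mR\gg1$ it reduces to
\begin{equation}
\begin{split}K & \simeq-16\pi\rho\,\frac{R}{r}\;\bv{u}\cdot\left(\bv{q}_{\perp}\cos mr+\bv{n}\times\bv{q}\,\sin mr\right),\\
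\bv{q} & =\bv{w}\cos mR-R\bO\sin mR.
\end{split}
\label{eq:Klarge}
\end{equation}
The mass scale now appears only in the phases. Moreover, $w$ is about 50 times the orbital speed and 800 times $R\Omega$. Thus $\bv{u}\simeq\bv{w}$, and the envelope of the signal is $16\pi\rho w^{2}R/r$.

The real Earth is not spherical on the scale $1/m$, and $\bz_{0}$ is not fixed by local physics. Neither fact removes the signal. Keep the leading terms, $\bv{u}=\bv{w}$ and $\bv{j}=\rho\bv{w}$, and let the source have any shape inside $r\leq R$. Take radii $R<R'<r_{1}<r_{2}$, and let $\tilde{\rho}(\bv{k})=\int\rho\,e^{-i\bv{k}\cdot\bv{x}}d^{3}x$. We prove in Appendix~\ref{app:mean} that, for \emph{every} $\bz_{0}$,
\begin{equation}
\frac{1}{r_{2}-r_{1}}\int_{r_{1}<r<r_{2}}K^{2}\,d^{3}x\;\geq\;8(1-\delta)\,m^{4}\oint|\bv{w}\times\hat{\bv{k}}|^{4}\,|\tilde{\rho}(m\hat{\bv{k}})|^{2}\,d^{2}\hat{k},\label{eq:mean}
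\end{equation}
up to terms exponentially small at large $m$. Here
\[
\delta=\frac{r_{1}^{2}}{m(r_{2}-r_{1})(r_{1}^{2}-R'^{2})}.
\]

The right side can be evaluated with the anisotropic Porod law \cite{Porod}. Suppose the density jumps by $\Delta\rho$ across smooth surfaces with normal $\boldsymbol{\nu}$ and Gaussian curvature $\mathcal{K}$. At large $k$, with its oscillations in $k$ averaged out, $k^{4}|\tilde{\rho}|^{2}$ tends to $4\pi^{2}\sum\Delta\rho^{2}/|\mathcal{K}|$. The sum runs over the points where $\boldsymbol{\nu}=\pm\hat{\bv{k}}$. Since $d^{2}\hat{k}=|\mathcal{K}|dS$ and each point is counted twice, the right side of Eq.~(\ref{eq:mean}) tends in the same sense to
\begin{equation}
64\pi^{2}\int\Delta\rho^{2}\,|\bv{w}\times\boldsymbol{\nu}|^{4}\,dS.\label{eq:porod}
\end{equation}
This does not depend on $m$. Oblateness and topography scramble the phase of the signal but do not suppress its mean square.

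\subsection{Spin precession\label{sub:spin}}

The field $\bz$ also acts on its source. In the Euler equation it adds the force density $\rho[\bv{v}\times(\nabla\times\bz)-\partial_{t}\bz]$. The 1PN terms of GR add linearly at this order and exert no torque on an isolated body, so we omit them. With $p$ the pressure,
\begin{equation}
\rho\,\frac{d}{dt}(\bv{v}+\bz)=\rho\nabla U-\nabla p+j_{k}\nabla\zeta_{k}.\label{eq:euler}
\end{equation}

The map $\bv{j}\mapsto\bz[\bv{j}]$ in Eq.~(\ref{eq:zeta}) is made of curls and convolutions with radial kernels. It is therefore symmetric, and $\int\bv{j}\cdot\bz[\bv{j}]\,d^{3}x$ is unchanged when $\bv{j}$ is translated or rotated. The infinitesimal forms of these two invariances are
\[
\int j_{k}\nabla\zeta_{k}\,d^{3}x=0,\qquad\int\left(\bv{j}\times\bz+j_{k}\,\bv{x}\times\nabla\zeta_{k}\right)d^{3}x=0.
\]
By Eq.~(\ref{eq:euler}), these integrals are the time derivatives of
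\[
\bv{P}=\int\rho(\bv{v}+\bz)\,d^{3}x,\qquad\bv{L}=\int\rho\,\bv{x}\times(\bv{v}+\bz)\,d^{3}x,
\]
so both are conserved. Let $\bv{X}$ be the centre of mass and $\bv{w}=\dot{\bv{X}}$. The spin $\bv{J}=\bv{L}-\bv{X}\times\bv{P}$ then obeys
\begin{equation}
\dot{\bv{J}}=-\bv{w}\times\bv{P}=-\bv{w}\times\int\rho\,\bz\,d^{3}x.\label{eq:torque}
\end{equation}
This holds for any shape and any internal flow.

Take a spherical star in slow rigid rotation. Measuring $\bv{x}$ from its centre, we have $\bv{j}=\rho\bv{w}+\bv{j}_{s}$ with $\bv{j}_{s}=\rho\,\bO\times\bv{x}$. By symmetry, the current $\rho\bv{w}$ contributes a multiple of $\bv{w}$ to $\int\rho\bz\,d^{3}x$, and so gives no torque. For any constant vector $\bv{e}$, the other current contributes
\[
\bv{e}\cdot\int\rho\,\bz[\bv{j}_{s}]\,d^{3}x=\int\bv{j}_{s}\cdot\bz[\rho\bv{e}]\,d^{3}x.
\]
The double curl in $\bz[\rho\bv{e}]$ is even in $\bv{x}$ while $\bv{j}_{s}$ is odd, so it drops out. The single curl is $(4/m)(U-U_{m})'\,\bv{n}\times\bv{e}$, where the prime is $d/dr$. The angular average of $(\bO\times\bv{n})\cdot(\bv{n}\times\bv{e})$ is $-\frac{2}{3}\bO\cdot\bv{e}$. Hence
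\begin{gather*}
\int\rho\,\bz[\bv{j}_{s}]\,d^{3}x=\frac{8}{3m}(E+E_{m})\,\bO,\\
E=-\int\rho\,rU'\,d^{3}x,\qquad E_{m}=\int\rho\,rU_{m}'\,d^{3}x.
\end{gather*}
Here $E>0$ is the gravitational binding energy. Let $I$ be the moment of inertia. Then $\bv{J}=I\bO$ up to PN corrections, and Eq.~(\ref{eq:torque}) becomes
\begin{equation}
\dot{\bv{J}}=-\kappa\,\bv{w}\times\bv{J},\qquad\kappa=\frac{8(E+E_{m})}{3mI}.\label{eq:prec}
\end{equation}
Thus \emph{the spin precesses about $\bv{w}$ at the rate $\kappa w$}.

Suppose the density does not increase outward, and let $\rho_{c}$ and $\rho_{0}$ be its central and mean values. Appendix~\ref{app:osc} shows that
\begin{equation}
\frac{|E_{m}|}{E}\leq\frac{180}{(mR)^{2}}\left(\frac{\rho_{c}}{\rho_{0}}\right)^{2},\label{eq:Em}
\end{equation}
so $E_{m}$ is negligible at large $mR$. The enclosed mass satisfies $M_{r}/r^{3}\geq M/R^{3}$. This gives $E=\int\rho M_{r}r^{-1}d^{3}x\geq3MI/(2R^{3})$, and so
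\begin{equation}
\kappa\simeq\frac{8E}{3mI}\geq\frac{4M}{mR^{3}}.\label{eq:kappaN}
\end{equation}
Equality holds for a uniform star, where the result is easy to check. The part of $\bz$ of first order in $1/m$ produced by $\rho\bv{w}$ is then $(4M/mR^{3})\,\bv{w}\times\bv{x}$ inside the star. This describes inertial frames turning rigidly with angular velocity $-\kappa\bv{w}$.

Neutron stars need a strong-field treatment. In Appendix~\ref{app:rel} we compute $\kappa$ a second time, from the flux of angular momentum far from the star. That calculation is of first order in $1/m$, $w$ and $\Omega$, and exact in $M/R$. It reproduces $8E/(3mI)$ for weak fields. For any equation of state with non-negative pressure and a density that does not increase outward, it gives
\begin{equation}
\kappa\geq\frac{4M}{mR^{3}}\left(1-\frac{3M}{2R}\right).\label{eq:kappaGR}
\end{equation}

The periastron advance used in the double pulsar test oscillates with $m$, under an envelope falling as $m^{-11/2}$ \cite{AH}. The precession falls only as $m^{-1}$ and has no zeros at large $m$. This is the reason for its much greater reach.

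\section{The measurements of the Chern-Simons signals\label{sec:measure}}

We now identify the CS frame with the rest frame of the cosmic microwave background. The Solar System moves through it at $369\,$km/s, toward right ascension $167.9^{\circ}$ and declination $-6.9^{\circ}$ \cite{Shao,Planck}.

We begin with gradiometers, at the orbital radius $r=7020\,$km used in \cite{QX}. For the uniform Earth, the envelope of Eq.~(\ref{eq:Klarge}) is
\[
16\pi G\rho\,\frac{w^{2}}{c^{2}}\,\frac{R}{r}=2.5\times10^{-11}\,\mathrm{s}^{-2}.
\]
The signal expected in \cite{QX} was $1.5\times10^{-17}\chi\,\mathrm{s}^{-2}$. For a more realistic figure, keep only the outer surface in Eq.~(\ref{eq:porod}), with the density jump of water. The root mean square of $K$ is then at least
\[
8\pi\sqrt{\frac{8}{15}}\,G\Delta\rho\,\frac{w^{2}}{c^{2}}\,\frac{R}{r}=1.7\times10^{-12}\,\mathrm{s}^{-2}.
\]
A satellite with orbital speed $v$ sees this signal at frequencies up to $mv/2\pi$. Assume that the orbit samples the shell average and that the power is spread evenly over this band. For $m=5\,\mathrm{m}^{-1}$ the band is $6\,$kHz wide, and the spectral amplitude is $2\times10^{-14}\,\mathrm{s}^{-2}\mathrm{Hz}^{-1/2}$. It is larger for smaller $m$. This exceeds the SGG noise level of $10^{-14}\,\mathrm{s}^{-2}\mathrm{Hz}^{-1/2}$ quoted in \cite{QX,Qsec}, and a $0.2\,$m baseline is still well below the wavelength $2\pi/m$. The trace could therefore probe $M_{CS}\sim10^{-6}\,$eV. This is an order-of-magnitude forecast, which supposes that the term $2\omega_{0}^{2}$ is controlled, for example by inertial pointing.

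The precession can be tested with existing data. Following Nordtvedt \cite{Nordtvedt}, we first note that after $4.6\,$Gyr the solar spin is within about $0.1\,$rad of the angular momentum of the planets. The component of $\bv{w}$ across the solar spin exceeds $300\,$km/s, both today and on average over the Galactic orbit (see the velocities in \cite{Planck}). For $m^{-1}<0.4\,$km, Eq.~(\ref{eq:Em}) gives $|E_{m}|/E<10^{-6}$. By Eq.~(\ref{eq:kappaN}), the axis has moved along an arc of at least $0.76\,$rad for each metre of $m^{-1}$. Unless the present alignment is an accident, this requires
\begin{equation}
M_{CS}\gtrsim1.5\times10^{-6}\,\mathrm{eV}.\label{eq:sun}
\end{equation}
This limit uses weak-field gravity only. A polytrope of index 3, with $E=1.5M^{2}/R$ and $I=0.075MR^{2}$, raises it to $2\times10^{-5}\,$eV.

The rate is proportional to the density, so pulsars do far better. Shao et al.\ followed the solitary pulsars B1937+21 and J1744$-$1134 for about 15 years and found no change in their pulse widths $W$ \cite{Shao}. Let $\lambda$ be the angle between the spin and the line of sight, and $\alpha_{B}$ the magnetic inclination. In their cone model of the beam, Eq.~(10) of \cite{Shao},
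\begin{equation}
\dot{\lambda}=\mathcal{A}\,\dot{W},\qquad\mathcal{A}=\frac{\sin(W/2)}{2\cot\lambda\cos(W/2)+2\cot\alpha_{B}}.\label{eq:cone}
\end{equation}
Table~\ref{tab:psr} lists their data and the limits that follow. We take the largest $|\mathcal{A}|$ allowed by the quoted ranges of the angles, and the two-sigma limit on $|\dot{W}|$. We then round up to a common limit for both pulsars,
\begin{equation}
|\dot{\lambda}|<10^{-2}\,\mathrm{deg/yr}=5.5\times10^{-12}\,\mathrm{s}^{-1}.\label{eq:lamdot}
\end{equation}

\begin{table}
\caption{Pulsar data. The first four rows are from Table~1 of \cite{Shao}, with $\lambda$ equal to $180^{\circ}$ minus the observer angle. The last row is the sky projection of the Solar System velocity plus the transverse velocity from the proper motion and parallax in that table.}
\label{tab:psr}
\begin{tabular}{|l|c|c|}
\hline
 & B1937+21 (interpulse) & J1744$-$1134\\
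\hline
$W$ (deg) & $10.245$ & $12.53$\\
$\dot{W}$ ($10^{-3}$ deg/yr) & $3.5\pm6.6$ & $1.3\pm7.2$\\
$\alpha_{B}$ (deg) & $105_{-8}^{+6}$ & $51_{-19}^{+16}$\\
$\lambda$ (deg) & $100\pm3$ & $95_{-3}^{+12}$\\
\hline
$|\mathcal{A}|$, central and largest & $0.10,\ 0.18$ & $0.075,\ 0.45$\\
limit on $|\dot{\lambda}|$ ($10^{-3}$ deg/yr) & $3.0$ & $7.1$\\
$\bv{w}$, east and north (km/s) & $-290,\ 26$ & $-325,\ -73$\\
\hline
\end{tabular}
\end{table}

Eq.~(\ref{eq:prec}) gives $|\dot{\lambda}|=\kappa|\bv{w}\cdot\hat{\bv{e}}|$, where the unit vector $\hat{\bv{e}}$ is orthogonal to the spin and to the line of sight. The unknown radial velocities therefore do not enter. Both pulsars have a sky velocity of at least $290\,$km/s. We take the two directions of $\hat{\bv{e}}$ on the sky to be independent and uniformly distributed. The probability that both projection factors are below $s$ is $(\frac{2}{\pi}\arcsin s)^{2}$, which is less than $5\%$ for $s=0.34$. So, with $95\%$ probability, at least one pulsar has $|\bv{w}\cdot\hat{\bv{e}}|>98\,$km/s. For that pulsar,
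\[
\kappa<5.6\times10^{-17}\,\mathrm{m}^{-1}.
\]
A very fast precession cannot escape this test. By Eq.~(\ref{eq:sun}) its period would be hours or longer, which exceeds the half-hour integrations of \cite{Shao}. It would then change the profile strongly from one observation to the next. Eq.~(\ref{eq:sun}) also gives $mR>10^{4}$, so first order in $1/m$ is sufficient.

Finally, assume $M\geq1.2M_{\odot}$, $R\leq14\,$km and $M/R\leq1/3$. In this range the right side of Eq.~(\ref{eq:kappaGR}) increases with $M$ and decreases with $R$, so $\kappa m\geq2.09\times10^{-9}\,\mathrm{m}^{-2}$. We obtain our main result,
\begin{equation}
M_{CS}^{-1}\lesssim2.7\times10^{-8}\,\mathrm{m},\qquad M_{CS}\gtrsim7\,\mathrm{eV}.\label{eq:bound}
\end{equation}

This limit rests on the beam model and the angles of \cite{Shao}, and is not a full likelihood analysis. The neglected rotational corrections are of relative order $\Omega^{2}R^{3}/M$, at most about $0.3$ for B1937+21 and $0.04$ for J1744$-$1134. For another choice of the CS frame, the limit scales with the sky velocities. These uncertainties are small compared with the gain of $1.5\times10^{10}$ over \cite{AH}.

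The limit applies to the model of Section~\ref{sub:theory}, the one tested in \cite{Smith,YS,AH,QX}. Appendix~\ref{app:rel} shows that the torque is an integral of $R\,{}^{\star}R$, so it depends on the violation of the Pontryagin constraint that this model allows. Imposing the constraint exactly would exclude the rotating-body metrics used here and in those works alike. Nor is Eq.~(\ref{eq:bound}) a limit on the coupling of dynamical CS gravity. If a kinetic term is specified, limits on that coupling and on the cosmic energy density restrict $\alpha\dot{\theta}$ separately, and can do so more strongly.

To conclude, we have solved the 1PN equations of non-dynamical CS gravity for a moving source at any value of the mass scale. The trace of the tidal matrix remains a null test of GR, as proposed in \cite{QX}. Its CS signal, however, is non-perturbative, is dominated by the cosmic motion of Earth, and is far larger than was expected. The same motion makes every spinning star precess unless its spin lies along its velocity. The observed stability of two pulsars then places $M_{CS}$ well beyond the reach of the proposed gradiometer missions, including the one estimated above. A gradiometer would still provide an independent check, since it relies on neither self-gravity nor a model of pulsar emission.

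\appendix

\section{The explicit forms of the trace\label{app:readout}}

For a perturbation $\delta g_{0i}=\zeta_{i}$ that need not be divergence-free, the linearized Ricci tensor gives
\begin{equation}
\delta K=(\partial_{t}+\bv{u}\cdot\nabla)\,\nabla\cdot\bz-\bv{u}\cdot\nabla^{2}\bz.\label{eq:genK}
\end{equation}
The CS term in the metric of \cite{QX}, where $\bv{w}=0$, is
\[
\bz=\chi r\,\nabla\times\bv{V}=\frac{\chi}{2r^{2}}\left[3(\bv{J}\cdot\bv{n})\bv{n}-\bv{J}\right].
\]
If $\chi$ is held constant, then $\nabla\cdot\bz=\chi\,\bv{J}\cdot\bv{n}/r^{3}$ and $\nabla^{2}\bz=-4\bz/r^{2}$. Take a circular orbit with radius $a$, frequency $\omega$, inclination $i$ and phase $\Psi$. Eq.~(\ref{eq:genK}) then gives
\[
\delta K=(1-2)\,\frac{\chi\,\bv{J}\cdot\bv{u}}{a^{4}}=-\frac{\chi J\omega\sin i\cos\Psi}{a^{3}},
\]
which is the signal of \cite{QX}. With the actual dependence $\chi=4/(mr)$, the same term is $\bz=-(2/m)\nabla(\bv{J}\cdot\bv{n}/r^{2})$. Its curl vanishes, as noted in \cite{Smith}, and a shift of the time coordinate removes it from the metric. It contributes to no component of the tidal matrix.

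To derive Eq.~(\ref{eq:Ksphere}), we use the expansion in real spherical harmonics, valid for $r>r'$,
\begin{equation}
\frac{\cos m|\bv{x}-\bv{x}'|}{|\bv{x}-\bv{x}'|}=-4\pi m\sum_{l,\mu}j_{l}(mr')\,y_{l}(mr)\,Y_{l\mu}(\bv{n})Y_{l\mu}(\bv{n}').\label{eq:add}
\end{equation}
Let $g=\cos(mr)/r=-my_{0}$, so that $g'=m^{2}y_{1}$. For a spherical body in rigid rotation only $l=0$ and $l=1$ contribute. Outside the body,
\[
\bv{V}_{m}=g\bv{a}+\nabla\times(g\bv{b}),\quad\bv{a}=\bv{w}\!\int\!\rho\,j_{0}(mr)\,d^{3}x,\quad\bv{b}=\frac{\bO}{m}\!\int\!\rho\,rj_{1}(mr)\,d^{3}x.
\]
There $\nabla\times\bv{Z}=-m\bv{Z}$, so in Eq.~(\ref{eq:Z}) we may replace $\bv{V}_{m}$ by $g\bv{p}$, with $\bv{p}=\bv{a}-m\bv{b}$. Using $g''=-m^{2}g-2g'/r$, we find
\[
\bv{Z}=4\left[\left(m^{2}g+\frac{g'}{r}\right)\bv{p}_{\perp}-\frac{2g'}{r}(\bv{p}\cdot\bv{n})\bv{n}-mg'\,\bv{n}\times\bv{p}\right].
\]
This is Eq.~(\ref{eq:Ksphere}), for any radial density profile. For uniform density, the identity $\int_{0}^{R}r^{l+2}j_{l}(mr)\,dr=R^{l+2}j_{l+1}(mR)/m$ gives Eq.~(\ref{eq:p}).

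\section{The mean square of the trace\label{app:mean}}

Every solution of Eq.~(\ref{eq:Zeq}) has $\nabla\cdot\bv{Z}=0$. Apply $m-\nabla\times$ to that equation, with $\bv{j}=\rho\bv{w}$, and take the product with $\bv{w}$. For $K=\bv{w}\cdot\bv{Z}$ this gives
\[
(\nabla^{2}+m^{2})K=\sigma,\qquad\sigma\equiv16\pi(\bv{w}\times\nabla)^{2}\rho.
\]
By Eq.~(\ref{eq:add}), for $r>R$,
\[
K=\sum_{l,\mu}\left[a_{l\mu}y_{l}(mr)+b_{l\mu}j_{l}(mr)\right]Y_{l\mu},\qquad a_{l\mu}=m\int\sigma\,j_{l}(mr)Y_{l\mu}\,d^{3}x.
\]
The free field $\bz_{0}$ is regular at the origin, so it affects only the $b_{l\mu}$. The plane-wave expansion and Parseval's identity give
\begin{equation}
\sum a_{l\mu}^{2}=\frac{m^{2}}{16\pi^{2}}\oint|\tilde{\sigma}(m\hat{\bv{k}})|^{2}d^{2}\hat{k}=16m^{6}\oint|\bv{w}\times\hat{\bv{k}}|^{4}|\tilde{\rho}(m\hat{\bv{k}})|^{2}d^{2}\hat{k}.\label{eq:parseval}
\end{equation}

Put $x=mr$ and write $xj_{l}=N\sin\varphi$, $xy_{l}=-N\cos\varphi$. The Wronskian gives $d\varphi/dx=N^{-2}$. By \cite[\S13.74]{Watson}, $N$ does not increase with $x$, and for $x>l+\frac{1}{2}$,
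\[
1\leq N^{4}\leq\frac{x^{2}}{x^{2}-(l+\frac{1}{2})^{2}}.
\]
For each mode there is a constant $\varphi_{0}$ such that
\[
\int_{x_{1}}^{x_{2}}x^{2}(ay_{l}+bj_{l})^{2}dx=\frac{a^{2}+b^{2}}{2}\left[\int N^{2}dx-\int N^{4}\cos2(\varphi-\varphi_{0})\,d\varphi\right].
\]
The first integral on the right is at least $x_{2}-x_{1}$. By the second mean value theorem, the other is at most $N^{4}(x_{1})$ in magnitude. For $l+\frac{1}{2}\leq mR'$ the bracket is therefore at least $(x_{2}-x_{1})(1-\delta)$. We may suppose $\delta<1$, since otherwise there is nothing to prove. The left side of Eq.~(\ref{eq:mean}) is then at least $(1-\delta)/(2m^{2})$ times the sum of $a_{l\mu}^{2}$ over these modes.

In the remaining modes, the ratio of the argument of $j_{l}$ to $l+\frac{1}{2}$ is below $R/R'<1$ throughout the source. Their coefficients $a_{l\mu}$ thus decay exponentially in $l$. Eq.~(\ref{eq:parseval}) now gives Eq.~(\ref{eq:mean}).

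\section{The oscillating part of the torque\label{app:osc}}

Let $\eta=r\rho$, and let $\mathcal{V}$ be its total variation on $[0,\infty)$. Since $\eta$ vanishes at both ends, $\eta\leq\mathcal{V}/2$. Since $\rho$ does not increase, the total rise of $\eta$ is at most $\int\rho\,dr$, and so $\mathcal{V}\leq2\rho_{c}R$. The $l=0$ term of Eq.~(\ref{eq:add}) and an integration by parts give
\begin{align*}
rU_{m} & =\frac{4\pi}{m}\int_{0}^{\infty}\sin(mr_{<})\cos(mr_{>})\,\eta(r')\,dr'\\
 & =\frac{4\pi}{m^{2}}\left[-\eta+\cos mr\int_{0}^{r}\cos mr'\,d\eta-\sin mr\int_{r}^{\infty}\sin mr'\,d\eta\right],
\end{align*}
where $r_{<}$ and $r_{>}$ are the smaller and larger of $r$ and $r'$. Hence $|rU_{m}|\leq6\pi\mathcal{V}/m^{2}$. Integrating by parts once more,
\[
|E_{m}|=4\pi\left|\int rU_{m}\,(2\eta\,dr+r\,d\eta)\right|\leq\frac{48\pi^{2}R\mathcal{V}^{2}}{m^{2}}\leq\frac{192\pi^{2}\rho_{c}^{2}R^{3}}{m^{2}}.
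\]
The inequality $M_{r}/r^{3}\geq M/R^{3}$ also gives $E=\int M_{r}\,dM_{r}/r\geq3M^{2}/(5R)=16\pi^{2}\rho_{0}^{2}R^{5}/15$. The ratio of the two bounds is Eq.~(\ref{eq:Em}).

\section{The precession of relativistic stars\label{app:rel}}

In its rest frame, a slowly rotating star in GR has the metric
\[
ds^{2}=-e^{2\Phi}dt^{2}+e^{2\Lambda}dr^{2}+r^{2}d\vartheta^{2}+r^{2}\sin^{2}\vartheta\,(d\phi^{2}-2\varpi\,dt\,d\phi).
\]
Here $e^{-2\Lambda}=1-2M_{r}/r$ and $r\Phi'=e^{2\Lambda}(M_{r}/r+4\pi r^{2}p)$, and $\rho$ is now the energy density. Let $\bar{\rho}=3M_{r}/(4\pi r^{3})$. Eqs.~(23) and (36) of \cite{AHC}, at zero coupling, read
\begin{gather}
R\,{}^{\star}R=-64\pi e^{-\Phi-\Lambda}(\bar{\rho}-\rho)\,\varpi'\cos\vartheta,\label{eq:pont}\\
(r^{4}e^{-\Phi-\Lambda}\varpi')'=-16\pi r^{4}e^{\Lambda-\Phi}(\rho+p)(\Omega-\varpi).\label{eq:drag}
\end{gather}
By Eq.~(\ref{eq:drag}), the regular solution $\Omega-\varpi$ keeps its sign and grows in magnitude toward its limit $\Omega>0$. Hence $\varpi'\leq0$. Outside the star, $\varpi'=-6J/r^{4}$.

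To follow the angular momentum exchanged with the scalar, we restore the kinetic term $-\frac{\beta}{2}(\nabla\theta)^{2}$ of the action in \cite{AH}. Then $\beta\Box\theta=-\frac{\alpha}{4}R\,{}^{\star}R$. We keep effects linear in $\alpha\dot{\theta}$. Those proportional to $\alpha^{2}/\beta$ or $\beta\dot{\theta}^{2}$ are the two effects neglected in Section~\ref{sub:theory}. The constant $\beta$ will cancel. To first order in $w$ and $\Omega$,
\[
\theta=\dot{\theta}\left[t+f(r)\,\bv{w}\cdot\bv{n}\right]+h(r)\cos\vartheta.
\]
The first part is the boosted background, which solves $\Box\theta=0$ and has $f/r\to1$ at infinity. The second is the dipole field of the star, with $r^{2}h\to D$. Both are regular at the centre, and
\begin{align}
(r^{2}e^{\Phi-\Lambda}f')'-2e^{\Phi+\Lambda}f & =0,\label{eq:f}\\
(r^{2}e^{\Phi-\Lambda}h')'-2e^{\Phi+\Lambda}h & =\frac{16\pi\alpha}{\beta}\,r^{2}(\bar{\rho}-\rho)\,\varpi'.\label{eq:h}
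\end{align}
Multiply Eq.~(\ref{eq:h}) by $f$, subtract $h$ times Eq.~(\ref{eq:f}), and integrate. The boundary term at infinity is $-3D$, so
\begin{equation}
\beta D=\frac{16\pi\alpha}{3}\,\mathcal{I},\qquad\mathcal{I}\equiv\int_{0}^{\infty}f\,r^{2}(\bar{\rho}-\rho)(-\varpi')\,dr.\label{eq:D}
\end{equation}

The torque is minus the flux of angular momentum through a sphere with $r\gg R$ \cite{TH}. There the gravitational pseudotensor falls as $r^{-4}$ and $C^{ab}$ as $r^{-5}$, so only the scalar stress contributes. With $\bv{D}=D\bv{J}/J$, the spatial part of the scalar tends to $\dot{\theta}\,\bv{w}\cdot\bv{x}+\bv{D}\cdot\bv{x}/r^{3}$. Only the cross terms survive the angular integral, and
\begin{align*}
\dot{\bv{J}} & =-\beta\oint(\bv{x}\times\nabla\theta)\,\partial_{r}\theta\;r^{2}d^{2}n\\
 & =-\beta\dot{\theta}\oint\left[(\bv{n}\times\bv{D})(\bv{w}\cdot\bv{n})-2(\bv{n}\times\bv{w})(\bv{D}\cdot\bv{n})\right]d^{2}n=-4\pi\beta\dot{\theta}\,\bv{w}\times\bv{D}.
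\end{align*}
By Eq.~(\ref{eq:D}), this is $\dot{\bv{J}}=-\kappa\,\bv{w}\times\bv{J}$ with
\begin{equation}
\kappa=\frac{8\pi\,\mathcal{I}}{3mJ}.\label{eq:kapparel}
\end{equation}

For weak fields, $f=r$ and $-\varpi'=6J_{r}/r^{4}$, where $J_{r}$ is the enclosed spin. Also $\bar{\rho}-\rho=-r\bar{\rho}'/3$. Therefore
\[
\mathcal{I}=-2\int\bar{\rho}'J_{r}\,dr=2\int\bar{\rho}\,dJ_{r}=\frac{\Omega E}{\pi}.
\]
Eq.~(\ref{eq:kapparel}) becomes $\kappa=8E/(3mI)$. This agrees in sign and magnitude with Section~\ref{sub:spin}, where only the fluid equations were used.

It remains to bound $\mathcal{I}$ for strong fields. The regular solution of Eq.~(\ref{eq:f}) is positive and increasing. Put $z=re^{-\Lambda}f'/f$, so that $z(0)=1$. Eq.~(\ref{eq:f}) becomes
\[
re^{-\Lambda}z'=2-z^{2}-Bz,\qquad B=\frac{1-M_{r}/r+4\pi r^{2}p}{\sqrt{1-2M_{r}/r}}\geq1.
\]
Wherever $z>1$ we would have $z'<0$, so $z\leq1$ everywhere. Outside the star this gives $f'/f\leq[r(r-2M)]^{-1/2}\leq1/(r-2M)$. Hence $f/(r-2M)$ decreases to its limit $1$, and $f\geq r-2M$ there.

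If the density does not increase outward, then $\bar{\rho}\geq\rho$, and the integrand of $\mathcal{I}$ is non-negative. Keeping only the exterior, we find
\[
\kappa\geq\frac{12M}{m}\int_{R}^{\infty}\frac{r-2M}{r^{5}}\,dr=\frac{4M}{mR^{3}}\left(1-\frac{3M}{2R}\right),
\]
which is Eq.~(\ref{eq:kappaGR}).

\begin{thebibliography}{99}
\bibitem{JP} R. Jackiw, S.-Y. Pi, Phys. Rev. D \textbf{68}, 104012 (2003)
\bibitem{AYreview} S. Alexander, N. Yunes, Phys. Rep. \textbf{480}, 1 (2009)
\bibitem{AY} S. Alexander, N. Yunes, Phys. Rev. Lett. \textbf{99}, 241101 (2007); Phys. Rev. D \textbf{75}, 124022 (2007)
\bibitem{Smith} T.L. Smith, A.L. Erickcek, R.R. Caldwell, M. Kamionkowski, Phys. Rev. D \textbf{77}, 024015 (2008), arXiv:0708.0001
\bibitem{YS} N. Yunes, D.N. Spergel, Phys. Rev. D \textbf{80}, 042004 (2009)
\bibitem{AH} Y. Ali-Ha\"{\i}moud, Phys. Rev. D \textbf{83}, 124050 (2011), arXiv:1105.0009
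\bibitem{Ng} T.C.K. Ng, M. Isi, K.W.K. Wong, W.M. Farr, arXiv:2305.05844 (2023)
\bibitem{MPW} B. Mashhoon, H.J. Paik, C.M. Will, Phys. Rev. D \textbf{39}, 2825 (1989)
\bibitem{QX} L.-E. Qiang, P. Xu, arXiv:1502.04632 (2015)
\bibitem{Qsec} L.-E. Qiang, arXiv:1606.08183 (2016)
\bibitem{BH} Q.G. Bailey, D. Havert, arXiv:1706.10157 (2017)
\bibitem{SB} L. Shao, Q.G. Bailey, arXiv:1810.06332 (2018)
\bibitem{Nordtvedt} K. Nordtvedt, Astrophys. J. \textbf{320}, 871 (1987)
\bibitem{Shao} L. Shao, R.N. Caballero, M. Kramer, N. Wex, D.J. Champion, A. Jessner, Class. Quantum Grav. \textbf{30}, 165019 (2013), arXiv:1307.2552
\bibitem{AHC} Y. Ali-Ha\"{\i}moud, Y. Chen, Phys. Rev. D \textbf{84}, 124033 (2011), arXiv:1110.5329
\bibitem{Yagi} K. Yagi, L.C. Stein, N. Yunes, T. Tanaka, arXiv:1302.1918 (2013)
\bibitem{Loutrel} N. Loutrel, T. Tanaka, N. Yunes, arXiv:1806.07425 (2018)
\bibitem{Lestingi} J. Lestingi, T.P. Sotiriou, A. Spiers, A. Maselli, arXiv:2611.23426 (2026)
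\bibitem{Porod} S. Ciccariello, J.-M. Schneider, B. Sch\"{o}nfeld, G. Kostorz, Europhys. Lett. \textbf{50}, 601 (2000)
\bibitem{Planck} Planck Collaboration, Astron. Astrophys. \textbf{641}, A1 (2020)
\bibitem{Watson} G.N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd edn. (Cambridge University Press, 1944)
\bibitem{TH} K.S. Thorne, J.B. Hartle, Phys. Rev. D \textbf{31}, 1815 (1985)
\end{thebibliography}

\end{document}
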